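\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\AS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ran}{{\rm Ran}}

\begin{document}

\title{\textbf{Sharp conditions for commutative sums of non-densely defined operators, with an application to age structured equations with diffusion}}
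\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum of two resolvent commuting operators $A$ and $B$ with non-dense domains. Ducrot, Magal and Thorel proved that its closure generates an integrated semigroup with $L^r$ estimates when $A$ satisfies an $L^p$ estimate, $B$ is $\beta$-almost sectorial, $\gamma=\frac1p+\beta-1>0$, and $\lambda-(A+B)$ has dense range. We work with the natural closed extension of $A+B$ and make no range assumption. When $B$ generates an analytic semigroup on the closure of its domain, we give necessary and sufficient conditions for generation and for a given decay of the resolvent, and we characterize the critical exponent of the $L^r$ estimates. When $\gamma>0$ we obtain the endpoint estimate, which holds in the Lorentz space $L^{1/\gamma,p}$. Examples with dense range show that this space is optimal, that generation can fail whenever $\gamma\le0$, and that analyticity cannot be dropped. We show that it can be dropped in two natural situations. As an application, we find all the admissible exponents for an age-structured diffusion equation with non-homogeneous boundary conditions.

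\vspace{0.2in}\noindent \textbf{Key words}. Commutative sums, non-densely defined operators, integrated semigroups, almost sectorial operators, Lorentz spaces, age-structured problems.

\vspace{0.1in}\noindent \textbf{2020 Mathematics Subject Classification}. 47D62, 47D06, 47A10, 92D25.
\end{abstract}

\section{Introduction}

A non-homogeneous boundary condition can be turned into a forcing term by enlarging the state space. The resulting operator is no longer densely defined. Da Prato and Sinestrari \cite{DPS} studied such Cauchy problems for Hille-Yosida operators. Integrated semigroups later made it possible to treat operators whose resolvent decays more slowly, see \cite{MR07,MR18,Th08}.

Two operators of this kind appear in the age-structured problem
\begin{equation}\label{pde}
\begin{cases}
(\partial_t+\partial_a-\Delta_x)u=f(t,a,x), & t>0,\ a>0,\ x\in\Omega,\\
u(t,0,x)=g(t,x), & t>0,\ x\in\Omega,\\
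\partial_\nu u(t,a,x)=h(t,a,x), & t>0,\ a>0,\ x\in\partial\Omega,\\
u(0,a,x)=u_0(a,x), & a>0,\ x\in\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^d$ is a smooth bounded domain. An operator $A$ describes ageing and births, and an operator $B$ describes diffusion and the boundary flux. Motivated by \eqref{pde}, Ducrot, Magal and Thorel \cite[Theorem 2.12]{DMT} proved a general theorem on resolvent commuting sums. They assume that the solutions of $u'=Au+f$ are controlled by the $L^p$ norm of $f$, that $B$ is $\beta$-almost sectorial, and that
\begin{equation}\label{gamma}
\gamma:=\frac1p+\beta-1>0.
\end{equation}
They construct a closed extension $\widehat{A+B}$ with non-empty resolvent set. If moreover $\lambda-(A+B)$ has dense range for large $\lambda$, they show that the closure $\overline{A+B}$ generates an integrated semigroup with an $L^r$ estimate for each $r>1/\gamma$, and that its resolvent is $O(\lambda^{-\gamma+\varepsilon})$ for each $\varepsilon>0$.

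In this work we determine what is needed for these conclusions. We study $\widehat{A+B}$, which equals the closure in the situation just described, and obtain the following results.
\begin{itemize}
\item The range condition is not needed, and \eqref{gamma} can be replaced by conditions that are necessary and sufficient (Theorem \ref{T-main}). For instance, the sum is a weak Hille-Yosida operator with resolvent $O(\lambda^{-\kappa})$, $0<\kappa\le1$, exactly when $(\lambda-A)^{-1}(\lambda-B)^{-1}=O(\lambda^{-1-\kappa})$.
\item Under \eqref{gamma}, the resolvent is $O(\lambda^{-\gamma})$ and the forcing term may be taken in the Lorentz space $L^{1/\gamma,p}$ (Theorem \ref{T-end}). Neither conclusion can be improved, and \eqref{gamma} is the best possible condition on $p$ and $\beta$, even when the range is dense (Theorem \ref{T-opt}).
\item For two operators with $L^{p_A}$ and $L^{p_B}$ estimates and dense range, analyticity can be dispensed with in general if and only if $\min(p_A,p_B)=1$. It is also unnecessary when $\overline{D(A)}+\overline{D(B)}$ is the whole space (Theorems \ref{T-non} and \ref{T-opt}).
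\end{itemize}
We then treat \eqref{pde} in $L^p(0,\infty;L^q(\Omega))$ for all $p,q\in(1,\infty)$ and find the exact range of $r$. For $p=q=2$ this range is $r\ge2$, whereas \cite[Theorem 4.1]{DMT} gives $r>4$.

The theory of commutative sums goes back to Da Prato and Grisvard \cite{DPG}, whose contour integral we use. Sums of sectorial operators are studied further in \cite{HK25,Ro}, and with non-dense domains by Labbas \cite{La}. These works use the decay $O(|\lambda|^{-1})$ of both resolvents. The case where one summand generates a strongly continuous semigroup is due to Thieme \cite{Th97,Th08} and to Ducrot and Magal \cite{DM}. We take from \cite{DM,DMT} the definition of $\widehat{A+B}$ and the representation formula in \eqref{formula} below. Conjugating by an injective operator is a familiar device in the theory of $C$-semigroups \cite{TM}. The maps $\Phi$ of Section 3 are the input maps of control theory \cite{We}. For a single analytic semigroup, the link between resolvent bounds and Lorentz norms appears in Haak \cite{Ha}.

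Section 2 contains the definitions and the statements. The positive results are proved in Section 3 and the examples are built in Section 4. Section 5 deals with \eqref{pde}.

\section{Definitions, assumptions and main results}

Throughout, $X$ is a complex Banach space. For a linear operator $A$ in $X$ we write $R(\lambda,A)=(\lambda-A)^{-1}$ and $X_A=\overline{D(A)}$, and we denote by $A_0$ the part of $A$ in $X_A$. The letters $M$ and $c$ stand for positive constants that may change from line to line.

\subsection{Preliminaries and definitions}

The facts recalled here can be found in \cite{DMP,MR07,MR18}; see also the summary in \cite[Section 2]{Ch}. For strongly continuous semigroups we refer to \cite{EN}.

\subsubsection{Integrated semigroups}

We call $A$ a \emph{weak Hille-Yosida operator} if $\rho(A)\ne\emptyset$ and $A_0$ generates a strongly continuous semigroup $T_{A_0}$ on $X_A$. This is a reformulation of \cite[Assumption 2.2]{DMT}. In that case $\rho(A)=\rho(A_0)$ and
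\begin{equation}\label{resid}
R(z,A)=\bigl(I+(\mu-z)R(z,A_0)\bigr)R(\mu,A),\quad z,\mu\in\rho(A).
\end{equation}
Moreover $A$ generates the integrated semigroup
$$
S_A(t)x=(\mu-A_0)\int_0^tT_{A_0}(s)R(\mu,A)x\d s .
$$
When $S_A*f$ is of class $C^1$, its derivative is denoted by $S_A\diamond f$. It takes values in $X_A$ and satisfies
\begin{equation}\label{diamond}
R(\mu,A)(S_A\diamond f)(t)=\int_0^tT_{A_0}(t-s)R(\mu,A)f(s)\d s .
\end{equation}
This applies to every $f$ of class $C^1$, and then $(S_A\diamond f)(t)=S_A(t)f(0)+(S_A*f')(t)$.

\begin{definition}
Let $p\in[1,\infty)$. We write $A\in\Q_p$ if $A$ is a weak Hille-Yosida operator and there are $M$ and $\omega$ such that, for all $t>0$ and $f\in C^1([0,t];X)$,
\begin{equation}\label{Lp}
\|(S_A\diamond f)(t)\|\le M\Bigl(\int_0^te^{p\omega(t-s)}\|f(s)\|^p\d s\Bigr)^{1/p}.
\end{equation}
\end{definition}

These are the $p$-quasi Hille-Yosida operators of \cite{Ch}. Let $A\in\Q_p$ and $f\in L^p_{\rm loc}([0,\infty);X)$. Then $S_A*f$ is of class $C^1$ and \eqref{Lp} holds. For $x\in X_A$, the function $T_{A_0}(\cdot)x+S_A\diamond f$ is the unique mild solution of $u'=Au+f$, $u(0)=x$. One also has $\|R(\lambda,A)\|=O(\lambda^{-1/p})$ as $\lambda\to+\infty$, and $A\in\Q_r$ for all $r\ge p$.

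For $1\le p\le r<\infty$, the Lorentz space $L^{r,p}(0,t;X)$ is defined by the norm
$$
\|f\|_{L^{r,p}}=\Bigl(\int_0^ts^{\frac pr-1}f^*(s)^p\d s\Bigr)^{1/p},
$$
where $f^*$ is the non-increasing rearrangement of $\|f(\cdot)\|$. Functions of class $C^1$ are dense in it. It is contained in $L^r$, strictly if $p<r$, and it contains $L^{\tilde r}$ for every $\tilde r>r$.

\subsubsection{Analytic integrated semigroups}

Let $B$ be a weak Hille-Yosida operator such that $T_{B_0}$ is analytic. For $t>0$ the operator
\begin{equation}\label{TB}
T_B(t):=S_B'(t)=(\lambda-B_0)T_{B_0}(t)R(\lambda,B)\in\mathcal L(X,X_B)
\end{equation}
does not depend on $\lambda\in\rho(B)$, and it extends $T_{B_0}(t)$. If $T_{B_0}$ has negative growth rate, there is $\theta\in(\frac\pi2,\pi)$ such that
\begin{equation}\label{sector}
\|R(z,B_0)\|\le\frac M{1+|z|}\quad(z=0\text{ or }|\arg z|\le\theta),\qquad \|B_0T_{B_0}(t)\|\le\frac Mt\quad(t>0).
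\end{equation}

\begin{definition}
Let $\beta\in(0,1]$. We write $B\in\AS_\beta$ if $B$ is a weak Hille-Yosida operator, $T_{B_0}$ is analytic, and $\|R(\lambda,B)\|=O(\lambda^{-\beta})$ as $\lambda\to+\infty$.
\end{definition}

This is \cite[Assumption 2.6]{DMT} with $\beta=1/p^*$. By \cite{DMP}, it means that $B_0$ is sectorial and $B$ is $\beta$-almost sectorial, and it implies $B\in\Q_r$ for all $r>1/\beta$.

\subsection{Assumptions and main results}

\begin{assumption}\label{ASS}
The operators $A$ and $B$ are weak Hille-Yosida operators in $X$ with commuting resolvents. The semigroups $T_{A_0}$ and $T_{B_0}$ have negative growth rates.
\end{assumption}

\begin{definition}[\cite{DM,DMT}]\label{DEF-C}
Fix $\lambda\in\rho(A)$ and $\mu\in\rho(B)$. The operator $C=\widehat{A+B}$ is defined as follows: $x\in D(C)$ and $Cx=y$ if and only if
\begin{equation}\label{defC}
\bigl[R(\lambda,A)+R(\mu,B)\bigr]x=R(\lambda,A)R(\mu,B)\bigl[(\lambda+\mu)x-y\bigr].
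\end{equation}
\end{definition}

The condition on the growth rates is only a normalization. Adding constants to $A$ and $B$ adds their sum to $C$. It affects neither the classes $\Q_p$ and $\AS_\beta$ nor conditions \eqref{product} and \eqref{split} below.

The operator $A+B$ is always understood on $D(A)\cap D(B)$. The next proposition explains why $C$ is the extension to study.

\begin{proposition}\label{P-C}
Let Assumption \ref{ASS} hold.
\begin{itemize}
\item[{\rm (i)}] The operator $C$ is a closed extension of $A+B$ and does not depend on $\lambda$ and $\mu$.
\item[{\rm (ii)}] If an extension of $A+B$ has a resolvent that commutes with those of $A$ and $B$, then it equals $C$.
\item[{\rm (iii)}] Let $\lambda\in\rho(C)$. Then $C=\overline{A+B}$ if and only if $\Ran(\lambda-A-B)$ is dense.
\item[{\rm (iv)}] For all $\lambda\ge0$, the closure of $\Ran(\lambda-A-B)$ contains $X_A+X_B$.
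\end{itemize}
\end{proposition}

When $T_{B_0}$ is analytic we fix $\theta$ as in \eqref{sector}. We denote by $\Gamma_N$ the path formed by the segments from $Ne^{-i\theta}$ to $0$ and from $0$ to $Ne^{i\theta}$. Our main result is the following.

\begin{theorem}\label{T-main}
Let Assumption \ref{ASS} hold and let $T_{B_0}$ be analytic.
\begin{itemize}
\item[{\rm (a)}] $C$ is a weak Hille-Yosida operator if and only if the limit
\begin{equation}\label{K}
Kx=\lim_{N\to\infty}\frac1{2\pi i}\int_{\Gamma_N}R(-z,A)R(z,B)x\d z
\end{equation}
exists for every $x\in X$. In that case $C^{-1}=-K$ and
$$
X_C=\overline{D(A)\cap D(B)},\qquad T_{C_0}(t)=T_{A_0}(t)T_{B_0}(t)|_{X_C},\qquad S_C(t)=(I-T_{C_0}(t))K .
$$
\item[{\rm (b)}] Let $\kappa\in(0,1]$. Then $C$ is a weak Hille-Yosida operator with $\|R(\lambda,C)\|=O(\lambda^{-\kappa})$ if and only if
\begin{equation}\label{product}
\|R(\lambda,A)R(\lambda,B)\|=O(\lambda^{-1-\kappa})\quad\text{as }\lambda\to+\infty .
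\end{equation}
\item[{\rm (c)}] Let $r_0\in[1,\infty)$. Then $C\in\Q_r$ for every $r>r_0$ if and only if, for every $r>r_0$, there is $M$ such that
\begin{equation}\label{split}
\|T_B(t)(S_A\diamond f)(t)\|\le M\|f\|_{L^r(0,t;X)},\quad t\in(0,1],\ f\in C^1([0,t];X).
\end{equation}
\end{itemize}
\end{theorem}

For the operators considered in \cite{DMT} we obtain endpoint estimates.

\begin{theorem}\label{T-end}
Let Assumption \ref{ASS} hold with $A\in\Q_p$, $B\in\AS_\beta$ and $\gamma=\frac1p+\beta-1>0$. Then $C$ is a weak Hille-Yosida operator and $\|R(\lambda,C)\|=O(\lambda^{-\gamma})$. For all $t>0$ and $f\in L^{1/\gamma,p}(0,t;X)$, the function $S_C*f$ is of class $C^1$ on $[0,t]$, and
\begin{gather}
(S_C\diamond f)(t)=\bigl(S_A\diamond(T_B(t-\cdot)f(\cdot))\bigr)(t),\label{formula}\\
\|(S_C\diamond f)(t)\|\le M\Bigl(\int_0^t(t-s)^{\gamma p-1}\|f(s)\|^p\d s\Bigr)^{1/p}\le M\|f\|_{L^{1/\gamma,p}(0,t;X)},\label{lorentz}
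\end{gather}
with $M$ independent of $t$ and $f$.
\end{theorem}

\begin{remark}
By H\"older's inequality, \eqref{lorentz} gives $\|(S_C\diamond f)(t)\|\le Mt^{\gamma-1/r}\|f\|_{L^r(0,t;X)}$ for $r>1/\gamma$. For $\beta=1$ it gives $C\in\Q_p$. Together with Proposition \ref{P-C} and Theorem \ref{T-main}(a), this contains \cite[Theorem 2.12]{DMT}. The range condition used there is not automatic, see Remark \ref{R-corner}.
\end{remark}

The product of two commuting analytic semigroups is analytic. Hence Theorem \ref{T-main} has the following consequence.

\begin{corollary}
Let Assumption \ref{ASS} hold and let $T_{A_0}$ and $T_{B_0}$ be analytic. Then $C\in\AS_\kappa$ if and only if \eqref{product} holds. In particular, if $A\in\AS_\alpha$, $B\in\AS_\beta$ and $\alpha+\beta>1$, then $C\in\AS_{\alpha+\beta-1}$.
\end{corollary}

In the next result neither semigroup needs to be analytic, and there is no loss in the exponent.

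\begin{theorem}\label{T-non}
Let Assumption \ref{ASS} hold with $A\in\Q_{p_A}$ and $B\in\Q_{p_B}$. Suppose that one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $X=X_A+X_B$;
\item[{\rm (ii)}] $\min(p_A,p_B)=1$, and $\Ran(\lambda-A-B)$ is dense for some $\lambda\ge0$.
\end{itemize}
Then $\overline{A+B}=C\in\Q_{\max(p_A,p_B)}$. Moreover $X_C=X_A\cap X_B$, and $T_{C_0}(t)=T_{A_0}(t)T_{B_0}(t)$ on this space.
\end{theorem}

The last theorem shows that the conditions on the exponents, and the estimates of Theorem \ref{T-end}, are optimal.

\begin{theorem}\label{T-opt}
In each of the following cases there are a Banach space and operators $A,B$ satisfying Assumption \ref{ASS}, with $\Ran(\lambda-A-B)$ dense for every $\lambda\ge0$, that have the stated properties.
\begin{itemize}
\item[{\rm (a)}] Let $p\in[1,\infty)$, $\beta\in(0,1]$ and $\gamma=\frac1p+\beta-1$. Then $A\in\Q_p\cap\AS_{1/p}$, $B\in\AS_\beta$, and the following holds.
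\begin{itemize}
\item[{\rm (i)}] If $\gamma\le0$, no extension of $A+B$ has a resolvent set that meets $[0,\infty)$.
\item[{\rm (ii)}] If $\gamma>0$, then $\|R(\lambda,C)\|\ge c\lambda^{-\gamma}$ for $\lambda\ge1$. For every bounded non-increasing $\phi:(0,1)\to[0,\infty)$ there is $f$ with $\|f(1-s)\|=\phi(s)$ a.e. and
$$
\|(S_C\diamond f)(1)\|\ge c\|\phi\|_{L^{1/\gamma,p}(0,1)},
$$
where $c$ does not depend on $\phi$. In particular $C\notin\Q_{1/\gamma}$ if $\beta<1$.
\end{itemize}
\item[{\rm (b)}] Let $p_A,p_B\in(1,\infty)$. Then $A\in\Q_{p_A}$, $B\in\Q_{p_B}$, and no extension of $A+B$ has a resolvent set that meets $[0,\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T-main}(c) determines $\inf\{r:C\in\Q_r\}$, but it does not decide whether the infimum is attained. In Theorem \ref{T-opt}(a)(ii) with $\beta<1$, condition \eqref{split} holds for $r=1/\gamma$, by \eqref{singular} below and H\"older's inequality, although $C\notin\Q_{1/\gamma}$. Remark \ref{R-bc} shows that \eqref{split} cannot be replaced by \eqref{product}.
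\end{remark}

\section{Proofs of Theorems \ref{T-main}, \ref{T-end} and \ref{T-non}}

Assumption \ref{ASS} is in force in this section. We first identify $C$ with a conjugate of the generator of the product semigroup. Each theorem then becomes a statement about the domain of one closed operator $\Phi$.

A bounded operator that commutes with the resolvent of $A$ leaves $X_A$ invariant and commutes with $T_{A_0}(t)$ and $S_A(t)$. The same holds for $B$. Set
$$
Z=X_A\cap X_B,\qquad W(\lambda)=R(\lambda,A)R(\lambda,B),\qquad P=A^{-2}B^{-2}.
$$
For $x\in Z$ we have $n^2W(n)x\to x$, because $nR(n,A)$ is uniformly bounded on $X_A$. Hence $Z=\overline{D(A)\cap D(B)}$. By the exponential formula, $T_{A_0}$ and $T_{B_0}$ leave $Z$ invariant and commute on it. It follows that $S_A(t)X_B\subset Z$. Thus
$$
T(t):=T_{A_0}(t)T_{B_0}(t)|_Z
$$
is a strongly continuous semigroup on $Z$ with negative growth rate. Let $G$ be its generator. The operator $P$ is injective, and its restriction to $Z$ commutes with $T(t)$ and $G^{-1}$. For $x\in X$, the vectors $Px$, $APx$ and $BPx$ lie in $Z$. So $Px\in D(G)$ and $GPx=(A+B)Px$.

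\begin{lemma}\label{L-conj}
For any $\lambda\in\rho(A)$ and $\mu\in\rho(B)$, relation \eqref{defC} is equivalent to $GPx=Py$. The part of $C$ in $Z$ is $G$.
\end{lemma}

\begin{proof}
On $D(A)\cap D(B)$ we have
\begin{equation}\label{algebra}
R(\lambda,A)+R(\mu,B)=R(\lambda,A)R(\mu,B)(\lambda+\mu-A-B).
\end{equation}
After applying $P$, relation \eqref{defC} therefore reads $R(\lambda,A)R(\mu,B)(GPx-Py)=0$. The first claim follows by injectivity. For $x,y\in Z$, the relation $GPx=Py$ means $Px=PG^{-1}y$, that is, $x=G^{-1}y$.
\end{proof}

From now on, functions defined on a subinterval of $(0,\infty)$ are extended by zero. For $g\in L^1(0,\infty;X)$ we define $\Phi g\in Z$ and $\Phi_Ag\in X_A$ by
\begin{equation}\label{Phi}
P\Phi g=\int_0^\infty T(s)Pg(s)\d s,\qquad P\Phi_Ag=\int_0^\infty T_{A_0}(s)Pg(s)\d s,
\end{equation}
whenever such vectors exist. We denote the domain of $\Phi$ by $\D$. The operator $\Phi$ is closed from $L^1(0,\infty;X)$ to $Z$, and $\Phi(g(\cdot-\tau))=T(\tau)\Phi g$ for $g\in\D$ and $\tau\ge0$. We shall use two consequences.
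\begin{itemize}
\item[(P1)] Let $I$ be a bounded interval. If $\|\Phi g\|\le M\|g\|_{L^r}$ on a subspace of $\D$ that is dense in $L^r(I;X)$, then $L^r(I;X)\subset\D$, with the same estimate.
\item[(P2)] If $L^r(0,1;X)\subset\D$, then every compactly supported $g\in L^r(0,\infty;X)$ lies in $\D$, and $\|\Phi g\|\le M\|g\|_{L^r}$.
\end{itemize}
For (P2), apply the closed graph theorem on $(0,1)$, split $g$ over the intervals $(k,k+1)$, and use $\sum_k\|T(k)\|<\infty$. The same properties hold for $\Phi_A$, with $T_{A_0}$ in place of $T$.

Suppose that $g\in C^1([0,t];X)$, or that $A\in\Q_p$ and $g\in L^p(0,t;X)$. Then \eqref{diamond} gives
\begin{equation}\label{PhiA}
\Phi_Ag=(S_A\diamond g(t-\cdot))(t).
\end{equation}
In the first case, $\Phi_A(\one_{(0,\sigma)}g)=S_A(\sigma)g(\sigma)-\int_0^\sigma S_A(s)g'(s)\d s$ depends continuously on $\sigma\in[0,t]$.

\begin{lemma}\label{L-transfer}
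Let $g\in L^1(0,t;X)$. Suppose that $T_{B_0}$ is analytic, or that $g$ takes values in $X_B$, in which case we write $T_B$ for $T_{B_0}$. Set $k(s)=T_B(s)g(s)$. If $k\in C^1([0,t];X)$, or if $A\in\Q_p$ and $k\in L^p(0,t;X)$, then $g\in\D$ and $\Phi g=\Phi_Ak$.
\end{lemma}

\begin{proof}
The function $k$ takes values in $X_B$, so $\Phi_Ak\in Z$ by \eqref{PhiA}. Since $T_{A_0}(s)Pk(s)=T(s)Pg(s)$, the claim follows from \eqref{Phi}.
\end{proof}

For $x\in X$ we have $\int_a^bT(s)Px\d s=(T(b)-T(a))G^{-1}Px$. Moreover $(I-T(1))^{-1}=\sum_{k\ge0}T(k)$ leaves $PZ$ invariant. Therefore
\begin{equation}\label{const}
\one_{(0,1)}x\in\D\iff G^{-1}Px\in PZ\iff\one_{(a,b)}x\in\D\ \text{ for all }0\le a<b<\infty .
\end{equation}

\begin{lemma}\label{L-gen}
\begin{itemize}
\item[{\rm (i)}] $C$ is a weak Hille-Yosida operator with $X_C=Z$ if and only if $G^{-1}PX\subset PZ$. In that case $C_0=G$, $0\in\rho(C)$, and
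\begin{equation}\label{PhiC}
(S_C\diamond f)(t)=\Phi\bigl(\one_{(0,t)}f(t-\cdot)\bigr)
\end{equation}
whenever $S_C*f$ is of class $C^1$.
\item[{\rm (ii)}] One has $C\in\Q_r$ and $X_C=Z$ if and only if $L^r(0,1;X)\subset\D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $G^{-1}PX\subset PZ$. By the closed graph theorem, $P^{-1}G^{-1}P$ is bounded from $X$ to $Z$. By Lemma \ref{L-conj} it is the inverse of $C$. Hence $D(G)\subset D(C)\subset Z$, so that $X_C=Z$ and $C_0=G$.

Conversely, let $C$ be a weak Hille-Yosida operator with $X_C=Z$. Then $\rho(C)=\rho(G)$ contains $0$, and Lemma \ref{L-conj} gives $G^{-1}P=PC^{-1}$. This proves the inclusion. To get \eqref{PhiC}, write \eqref{diamond} for $C$ with $\mu=0$, apply $P$, and cancel $G^{-1}$.

(ii) Necessity follows from \eqref{PhiC}. If $L^r(0,1;X)\subset\D$, then (i) applies by \eqref{const}. The estimate \eqref{Lp} follows from \eqref{PhiC} and (P2).
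\end{proof}

\begin{proof}[Proof of Proposition \ref{P-C}]
Relation \eqref{defC} defines a closed graph, so (i) follows from \eqref{algebra} and Lemma \ref{L-conj}.

For (ii), let $C'$ be such an extension and $\lambda\in\rho(C')$. The relation $x=R(\lambda,C')y$ is equivalent to $Px=R(\lambda,C')Py$. Since $C'Px=GPx$, this means $(\lambda-G)Px=Py$, that is, $x\in D(C)$ and $(\lambda-C)x=y$.

Statement (iii) holds because $\lambda-C$ is an isomorphism from $D(C)$, with the graph norm, onto $X$.

For (iv) we may assume $\lambda=0$, after replacing $A$ by $A-\lambda$. Let $x\in D(B_0)$. By Lemma \ref{L-transfer}, $\one_{(0,1)}x\in\D$. By \eqref{const} and Lemma \ref{L-conj} there is $u$ with $Cu=x$. Now \eqref{defC} gives $B^{-1}u=A^{-1}(B^{-1}x-u)$. Hence $B^{-1}u\in D(A)\cap D(B)$ and $(A+B)B^{-1}u=B^{-1}x$. So the range contains $D(B_0^2)$, which is dense in $X_B$. The argument for $X_A$ is symmetric.
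\end{proof}

We can now prove the main theorem.\medskip

\begin{proof}[Proof of Theorem \ref{T-main}]
Besides \eqref{sector}, we have $\|R(w,A_0)\|\le M/(1+|w|)$ for $|\arg w|\le\pi-\theta$, because $\pi-\theta<\frac\pi2$. Let $\lambda\ge0$ and $\arg z=\pm\theta$, so that $|\lambda\pm z|\ge|z|\sin\theta$. By \eqref{resid},
$$
R(\lambda-z,A)R(\lambda+z,B)=\bigl(I+(|z|+z)R(\lambda-z,A_0)\bigr)\bigl(I+(|z|-z)R(\lambda+z,B_0)\bigr)W(\lambda+|z|).
$$
The operator $W(\lambda+|z|)$ maps $X$ into $Z$, where the other two factors are uniformly bounded. Hence
\begin{equation}\label{compare}
\|R(\lambda-z,A)R(\lambda+z,B)\|\le M\|W(\lambda+|z|)\| .
\end{equation}
In the same way, $W(\mu)=(I-\mu R(\mu,A_0))(I-\mu R(\mu,B_0))W(0)$ is uniformly bounded for $\mu\ge0$.

\medskip\noindent\textbf{Proof of (a).} For $j\ge1$ set
$$
K_N^{(j)}=\frac1{2\pi i}\int_{\Gamma_N}R(-z,A)^jR(z,B)\d z\in\mathcal L(X,Z).
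$$
By \eqref{compare} the integrand is $O((1+|z|)^{1-j})$. So $K_N^{(3)}$ converges to some $K^{(3)}\in\mathcal L(X,Z)$.

Let $x\in D(C)\cap Z$. Taking $(\lambda,\mu)=(-z,z)$ in \eqref{defC} gives
\begin{equation}\label{onGamma}
R(-z,A)R(z,B)(-Cx)=R(-z,A)x+R(z,B)x .
\end{equation}
We integrate over $\Gamma_N$ and use Cauchy's theorem. For the first term on the right we replace $\Gamma_N$ by the arc of $|z|=N$ through $-N$, and for the second by the arc through $N$. Since $x\in Z$, we have $-zR(-z,A)x\to x$ and $zR(z,B)x\to x$, uniformly on the respective arcs. The two terms thus contribute $(1-\frac\theta\pi)x$ and $\frac\theta\pi x$ in the limit, and
\begin{equation}\label{inverse}
K_N^{(1)}(-Cx)\to x,\quad x\in D(C)\cap Z .
\end{equation}
For $j\ge2$, multiply \eqref{onGamma} by $R(-z,A)^{j-1}$. The same deformation gives $K_N^{(j)}(-Cx)-K_N^{(j-1)}x\to0$. Taking $x\in D(G)$, we obtain by induction
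\begin{equation}\label{powers}
K_N^{(j)}y\to(-G)^{-j}y,\quad y\in Z,\ j\ge1 .
\end{equation}

Assume that \eqref{K} exists for every $x\in X$. Then $Kx\in Z$, and $PKx=-G^{-1}Px$ by \eqref{powers}. Lemma \ref{L-gen} shows that $C$ is a weak Hille-Yosida operator with $X_C=Z$, $C_0=G$ and $C^{-1}=-K$. The formula for $S_C$ follows from its definition with $\mu=0$.

Conversely, assume that $C$ is a weak Hille-Yosida operator. We first show that $X_C=Z$. Let $x\in D(C^3)$ and $y=(-C)^3x$. By Lemma \ref{L-conj} and \eqref{powers},
$$
Px=(-G)^{-3}Py=PK^{(3)}y .
$$
Hence $x=K^{(3)}y\in Z$. Since $D(C_0^3)$ is dense in $X_C$, we get $X_C\subset Z$. The reverse inclusion holds because $C$ extends $A+B$. Lemma \ref{L-gen} now gives $0\in\rho(C)$, and \eqref{inverse} shows that the limit \eqref{K} exists on all of $X$.

\medskip\noindent\textbf{Proof of (b).} Assume \eqref{product}. By \eqref{compare}, the integral \eqref{K} converges absolutely for each pair $(A-\lambda,B-\lambda)$ with $\lambda\ge0$. Part (a) shows that $C$ is a weak Hille-Yosida operator and that
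$$
\|R(2\lambda,C)\|\le M\int_\lambda^\infty\|W(\mu)\|\d\mu=O(\lambda^{-\kappa}).
$$
Conversely, if $C$ is a weak Hille-Yosida operator, then $D(C)\subset Z$ by (a). Relation \eqref{defC} with $\mu=\lambda$ gives
$$
W(\lambda)=\bigl[R(\lambda,A_0)+R(\lambda,B_0)\bigr]R(2\lambda,C).
$$
Hence $\|W(\lambda)\|\le M\lambda^{-1}\|R(2\lambda,C)\|$.

\medskip\noindent\textbf{Proof of (c).} By \eqref{PhiA}, condition \eqref{split} means that
\begin{equation}\label{split2}
\|T_B(t)\Phi_Ag\|\le M\|g\|_{L^r},\quad t\in(0,1],\ g\in C^1([0,t];X).
\end{equation}

Assume first that $C\in\Q_r$. By (a) and Lemma \ref{L-gen}, $\Phi$ is bounded on $L^r(0,1;X)$. Let $\tau\le\frac12$ and $g\in C^1([0,\tau];X)$, and set $u(\sigma)=\Phi(\one_{(0,\sigma)}g)$. The function $u$ is continuous and $\|u(\sigma)\|\le M\|g\|_{L^r}$. We integrate the derivative of $\sigma\mapsto T_{B_0}(2\tau-\sigma)Pu(\sigma)$ over $[0,\tau]$ and cancel $P$. This gives
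$$
T_B(2\tau)\Phi_Ag=T_{B_0}(\tau)u(\tau)+\int_0^\tau B_0T_{B_0}(2\tau-\sigma)u(\sigma)\d\sigma .
$$
By \eqref{sector}, $\|T_B(2\tau)\Phi_Ag\|\le M\|g\|_{L^r}$ with $M$ independent of $\tau$. For $g\in C^1([0,2\tau];X)$ we write
$$
\Phi_Ag=\Phi_A(\one_{(0,\tau)}g)+T_{A_0}(\tau)\Phi_A\bigl(\one_{(0,\tau)}g(\tau+\cdot)\bigr).
$$
Since $T_B(2\tau)$ commutes with $T_{A_0}(\tau)$, this proves \eqref{split2} for $t=2\tau$.

Assume now that \eqref{split2} holds for some $r$. We show that $C\in\Q_{\tilde r}$ for all $\tilde r>r$, which will complete the proof. Let $\tau\le\frac13$ and $g\in C^1([0,\tau];X)$. For $0<\sigma\le\tau$ set
$$
v(\sigma)=T_B(\tau)\Phi_A(\one_{(0,\sigma)}g)=T_{B_0}(\tau-\sigma)T_B(\sigma)\Phi_A(\one_{(0,\sigma)}g).
$$
The function $v$ is continuous with values in $Z$, it tends to $0$ at $0$, and $\|v(\sigma)\|\le M\|g\|_{L^r}$ by \eqref{split2}. We integrate the derivative of $\sigma\mapsto T_{B_0}(\tau+\sigma)Pv(\sigma)$ and apply $T_{A_0}(2\tau)$. This gives
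$$
\int_0^\tau T(2\tau+\sigma)Pg(\sigma)\d\sigma=PT_{A_0}(2\tau)\Bigl[T_{B_0}(2\tau)v(\tau)-\int_0^\tau B_0T_{B_0}(\tau+\sigma)v(\sigma)\d\sigma\Bigr].
$$
The bracket belongs to $Z$, and by \eqref{sector} its norm is at most $M\|g\|_{L^r}$. By (P1), $\Phi$ is therefore defined and bounded on $L^r(2\tau,3\tau;X)$, uniformly in $\tau$.

The intervals $J_k=((2/3)^{k+1},(2/3)^k)$, $k\ge0$, are of this form. For $g\in L^{\tilde r}(0,1;X)$, H\"older's inequality gives
$$
\sum_k\|\Phi(\one_{J_k}g)\|\le M\|g\|_{L^{\tilde r}}\sum_k|J_k|^{\frac1r-\frac1{\tilde r}}<\infty .
$$
As $\Phi$ is closed, $g\in\D$. Lemma \ref{L-gen} yields $C\in\Q_{\tilde r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-end}]
We have $\|W(\lambda)\|=O(\lambda^{-1/p-\beta})=O(\lambda^{-1-\gamma})$. So the first assertion follows from Theorem \ref{T-main}(b).

Since $[0,\infty)\subset\rho(B)$, the bound $\|R(\lambda,B)\|\le M\lambda^{-\beta}$ holds for all $\lambda>0$. Choosing $\lambda=1/s$ in \eqref{TB} and using \eqref{sector}, we get
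\begin{equation}\label{singular}
\|T_B(s)\|\le Ms^{\beta-1},\quad s>0 .
\end{equation}
Note that $(\beta-1)p=\gamma p-1\le0$. For $g\in L^{1/\gamma,p}(0,t;X)$, the Hardy-Littlewood rearrangement inequality then gives
$$
\|T_B(\cdot)g(\cdot)\|_{L^p}^p\le M\int_0^ts^{\gamma p-1}\|g(s)\|^p\d s\le M\|g\|_{L^{1/\gamma,p}}^p .
$$
By Lemma \ref{L-transfer}, $\Phi g=\Phi_A(T_B(\cdot)g(\cdot))$. By (P2) for $\Phi_A$, the norm of this vector is at most $M\|T_B(\cdot)g(\cdot)\|_{L^p}$. In view of \eqref{PhiA} and \eqref{PhiC}, this proves \eqref{formula} and \eqref{lorentz} for $f$ of class $C^1$.

For general $f$, choose $f_n$ of class $C^1$ with $f_n\to f$ in $L^{1/\gamma,p}(0,t;X)$. Then $S_C*f_n\to S_C*f$ uniformly, and the derivatives converge uniformly by \eqref{lorentz}. So $S_C*f$ is of class $C^1$, and both relations pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-non}]
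Let $r=\max(p_A,p_B)$. We apply Lemma \ref{L-transfer}, and then the same lemma with $A$ and $B$ exchanged. This gives
\begin{equation}\label{sides}
g\in\D\ \text{ and }\ \|\Phi g\|\le M\|g\|_{L^r}\qquad\text{for }g\in L^r(0,1;X_B)\cup L^r(0,1;X_A).
\end{equation}
We claim that $L^r(0,1;X)\subset\D$.

In case (i), the open mapping theorem allows us to write each $x\in X$ as $x_1+x_2$, with $x_1\in X_A$, $x_2\in X_B$ and $\|x_1\|+\|x_2\|\le M\|x\|$. Hence \eqref{sides} extends to all $X$-valued step functions, and (P1) proves the claim.

In case (ii) we may assume $p_A=1$. Then the operators $nR(n,A)$ are uniformly bounded on $X$. If $x=(\lambda-A-B)u$ with $u\in D(A)\cap D(B)$, then $G^{-1}Px=P(\lambda G^{-1}u-u)\in PZ$. By \eqref{const}, every step function $g$ with values in $\Ran(\lambda-A-B)$ belongs to $\D$. Since $\Phi g\in Z$, estimate \eqref{sides} gives
$$
\|\Phi g\|=\lim_{n\to\infty}\|nR(n,A)\Phi g\|=\lim_{n\to\infty}\|\Phi(nR(n,A)g)\|\le M\|g\|_{L^r}.
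$$
These step functions are dense in $L^r(0,1;X)$, so (P1) proves the claim again.

The theorem now follows from Lemma \ref{L-gen} and Proposition \ref{P-C}(iii) and (iv).
\end{proof}

\section{Proof of Theorem \ref{T-opt}}

All the examples come from one construction, designed so that the range is dense. Its data are the following.

\begin{assumption}\label{ASS-V}
The Banach spaces $V_0,V_1,V_2,V_3$ are continuously embedded in a Banach space $V$. On $V$ we are given commuting strongly continuous semigroups $U_1,U_2$, with generators $H_1,H_2$, such that:
\begin{itemize}
\item[{\rm (i)}] For $i=1,2$, $U_i$ is a strongly continuous semigroup with $\|U_i(t)\|\le e^{-t}$ on each of $V$, $V_i$ and $V_3$.
\item[{\rm (ii)}] $R(1,H_1)$ maps $V_0$ into $V_1$ and $V_2$ into $V_3$, while $R(1,H_2)$ maps $V_0$ into $V_2$ and $V_1$ into $V_3$.
\item[{\rm (iii)}] A space $E$ spanned by common eigenvectors of $H_1$ and $H_2$ is a dense subspace of each of the five spaces.
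\end{itemize}
\end{assumption}

The maps in (ii) are bounded by the closed graph theorem. By the resolvent identity, (ii) also holds for $R(\lambda,H_i)$ with any $\lambda\ge0$. Consider the compact set
$$
\Sigma=\{(\xi,\eta)\in[0,\infty]^2:\ \xi=0\ \text{ or }\ \eta=0\ \text{ or }\ \xi=\eta\}.
$$
For $u\in C(\Sigma;V)$ set
\begin{gather*}
\delta_0u=u(\infty,\infty),\qquad\delta_1u=u(0,\infty)-u(\infty,\infty),\qquad\delta_2u=u(\infty,0)-u(\infty,\infty),\\
\delta_3u=u(0,0)-u(0,\infty)-u(\infty,0)+u(\infty,\infty).
\end{gather*}
Let $X$ be the Banach space of all $u\in C(\Sigma;V)$ with $\delta_ju\in V_j$ for $j=0,\dots,3$, with the norm
$$
\|u\|=\sup_\Sigma\|u\|_V+\sum_{j=0}^3\|\delta_ju\|_{V_j}.
$$
For $v\in V_0$ we denote by $\bar v\in X$ the constant function equal to $v$.

Let $m:[0,\infty]\to\mathcal L(V)$ be continuous with $m(\infty)=0$, and put $(mu)(\xi,\eta)=m(\xi)u(\xi,\eta)$. Then
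\begin{equation}\label{mult}
\delta_0(mu)=\delta_2(mu)=0,\quad\delta_1(mu)=m(0)(\delta_1u+\delta_0u),\quad\delta_3(mu)=m(0)(\delta_3u+\delta_2u).
\end{equation}
Thus the multipliers $m(\xi)=R(\lambda+\xi,H_1)$, $\lambda\ge0$, are bounded on $X$. They satisfy the resolvent identity. They are injective, because the points with $\xi<\infty$ are dense in $\Sigma$. They are therefore the resolvents $R(\lambda,A)$ of an operator $A$. In the same way, the multipliers $R(\lambda+\eta,H_2)$ define an operator $B$.

\begin{lemma}\label{L-model}
These operators satisfy Assumption \ref{ASS}, and $\Ran(\lambda-A-B)$ is dense for all $\lambda\ge0$. Moreover:
\begin{itemize}
\item[{\rm (i)}] $A\in\Q_p$ if the map $g\mapsto\int_0^\infty U_1(s)g(s)\d s$ is bounded from $L^p(0,\infty;V_0)$ to $V_1$ and from $L^p(0,\infty;V_2)$ to $V_3$.
\item[{\rm (ii)}] $A\in\AS_\beta$ if $U_1$ is analytic on $V$, $V_1$ and $V_3$, and $R(\lambda,H_1)$ is $O(\lambda^{-\beta})$ in $\mathcal L(V_0,V_1)$ and in $\mathcal L(V_2,V_3)$.
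\item[{\rm (iii)}] For $\lambda\ge0$ and $v\in E$ there is $u\in D(A)\cap D(B)$ with $(\lambda-A-B)u=\bar v$ and
$$
\|u\|\ge\Bigl\|\int_0^\infty e^{-\lambda s}U_1(s)U_2(s)v\d s\Bigr\|_{V_3}.
$$
\item[{\rm (iv)}] If $g\in L^1(0,1;V_0)$ and $\bar g\in\D$, then $\|\Phi\bar g\|\ge\|\int_0^1U_1(s)U_2(s)g(s)\d s\|_{V_3}$.
\end{itemize}
Statements {\rm (i)} and {\rm (ii)} also hold for $B$, with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Let $X^1=\{u\in X:\delta_0u=\delta_2u=0\}$. This is the closed subspace of functions that vanish where $\xi=\infty$, and it contains $D(A)$. By \eqref{mult}, the multipliers $e^{-t\xi}U_1(t)$ form a strongly continuous semigroup on $X^1$, of norm at most $e^{-t}$. Evaluating at points of $\Sigma$ shows that its Laplace transform is $R(\lambda,A)|_{X^1}$. Hence $X_A=X^1$ and this semigroup is $T_{A_0}$. The same argument applies to $B$, and the resolvents clearly commute. So Assumption \ref{ASS} holds.

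Let $g\in C^1([0,t];X)$ and $w=\Phi_Ag\in X^1$. By \eqref{diamond},
$$
w(\xi,\eta)=\int_0^te^{-s\xi}U_1(s)\,g(s)(\xi,\eta)\d s\quad\text{for }\xi<\infty .
$$
In particular $\delta_1w=\int_0^tU_1(s)(\delta_1g(s)+\delta_0g(s))\d s$ and $\delta_3w=\int_0^tU_1(s)(\delta_3g(s)+\delta_2g(s))\d s$. This proves (i).

Under the hypotheses of (ii), we have $\|R(z+\xi,H_1)\|\le M/|z|$ on $V$, $V_1$ and $V_3$, for ${\rm Re}\,z>0$ and $\xi\ge0$. Hence $\|R(z,A_0)\|\le M/|z|$ for ${\rm Re}\,z>0$, and $T_{A_0}$ is analytic. The bound for $R(\lambda,A)$ follows from \eqref{mult}. This proves (ii).

We turn to the range. Let $\lambda\ge0$ and $\varphi\in C(\Sigma)$, and let $e\in E\setminus\{0\}$ satisfy $H_ie=-a_ie$, so that ${\rm Re}\,a_i\ge1$. Set
$$
u=\frac{\varphi\,e}{\lambda+a_1+a_2+\xi+\eta}.
$$
The function $\psi=(a_1+\xi)/(\lambda+a_1+a_2+\xi+\eta)$ extends continuously to $\Sigma$, with the values $0$, $1$ and $\frac12$ at the ends of the three rays. So $u=R(0,A)(\psi\varphi e)\in D(A)$. Likewise $u\in D(B)$, and $(\lambda-A-B)u=\varphi e$. Taking $\varphi=1$ and using linearity and $\delta_3u=u(0,0)$, we obtain (iii).

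The functions $\varphi e$ span a dense subspace of $X$. Indeed, every $u\in X$ can be written as
$$
u=\delta_0u+\exp(-\xi)\,\delta_1u+\exp(-\eta)\,\delta_2u+\exp(-\xi-\eta)\,\delta_3u+u',
$$
where $u'$ vanishes at the four points of $\{0,\infty\}^2$. Each $\delta_ju$ can be approximated in $V_j$ by elements of $E$. By a partition of unity, $u'$ is a uniform limit of sums of terms $\varphi e$ with $\varphi$ vanishing at these four points. Hence the range is dense.

Finally, $\Phi\bar g\in Z$ vanishes at the three points at infinity, so $\delta_3\Phi\bar g=(\Phi\bar g)(0,0)$. Evaluating \eqref{Phi} at $(0,0)$ gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-opt}(a)]
Let $\ell=c_0$ if $p>1$, and $\ell=\ell^1$ if $p=1$. For a sequence space $F$, let $F(a)$ be the space of $(v_k)_{k\ge0}$ with $(2^{ka}v_k)\in F$, with the corresponding norm. We take
$$
V=V_0=\ell,\qquad V_1=\ell^p(1-\tfrac1p),\qquad V_2=\ell(1-\beta),\qquad V_3=\ell^p(1-\gamma).
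$$
Let $H_1$ and $H_2$ both act as multiplication by $(-2^k)_{k\ge0}$, and let $E$ be the span of the unit vectors $e_k$. Note that $1-\gamma=(1-\frac1p)+(1-\beta)$. The semigroups are analytic on all five spaces.

Since $2^{k(1-\beta)}/(\lambda+2^k)\le\lambda^{-\beta}$, and likewise with $1/p$ in place of $\beta$, Assumption \ref{ASS-V} holds. Lemma \ref{L-model}(ii) gives $A\in\AS_{1/p}$ and $B\in\AS_\beta$.

By Lemma \ref{L-model}(i), $A\in\Q_p$ if $p=1$, because then $V_0=V_1$ and $V_2=V_3$. For $p>1$, with conjugate exponent $p'$, it suffices to show that
$$
\sum_k\Bigl(2^{k/p'}\int_0^\infty e^{-2^ks}\phi(s)\d s\Bigr)^p\le M\|\phi\|_{L^p}^p,\quad\phi\ge0 .
$$
Fix $0<\varepsilon<1/p'$, write $\phi=s^{-\varepsilon}\cdot s^\varepsilon\phi$, and apply H\"older's inequality for the measure $e^{-2^ks}\d s$. The $k$-th term is at most $M\int_0^\infty(2^ks)^{\varepsilon p}e^{-2^ks}\phi(s)^p\d s$. The sum $\sum_k(2^ks)^{\varepsilon p}e^{-2^ks}$ is bounded in $s$, which proves the inequality.

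For $v\in E$, the lower bound in Lemma \ref{L-model}(iii) is
\begin{equation}\label{lower}
\Bigl(\sum_k\Bigl|\frac{2^{k(1-\gamma)}v_k}{\lambda+2^{k+1}}\Bigr|^p\Bigr)^{1/p}.
\end{equation}
Suppose $\gamma\le0$. Then $p>1$ and $\ell=c_0$. For $v=e_0+\dots+e_n$ we have $\|\bar v\|=2$, while \eqref{lower} tends to infinity with $n$. So $\lambda-A-B$ is not bounded below for any $\lambda\ge0$. This proves (i).

Suppose $\gamma>0$. Taking $v=e_k$ with $2^k\le\lambda<2^{k+1}$ in \eqref{lower} gives $\|R(\lambda,C)\|\ge c\lambda^{-\gamma}$. Given $\phi$, put $g(s)=\frac12\phi(s)e_k$ on $I_k=(2^{-k-1},2^{-k})$, and let $f(s)=\bar g(1-s)$. Then $\|f(1-s)\|=\phi(s)$. By Theorem \ref{T-end}, \eqref{PhiC} and Lemma \ref{L-model}(iv),
\begin{align*}
\|(S_C\diamond f)(1)\|^p&\ge\sum_{k\ge0}\Bigl(\tfrac12\,2^{k(1-\gamma)}\int_{I_k}e^{-2^{k+1}s}\phi(s)\d s\Bigr)^p\\
&\ge c\sum_{k\ge1}2^{-k\gamma p}\phi(2^{-k})^p\ge c\int_0^1s^{\gamma p-1}\phi(s)^p\d s .
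\end{align*}
The last two steps use the monotonicity of $\phi$. If $\beta<1$, then $p<1/\gamma$. Truncating a non-increasing function in $L^{1/\gamma}\setminus L^{1/\gamma,p}$ then shows that $C\notin\Q_{1/\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-opt}(b)]
It suffices to treat $p_A=p_B=p>1$. Choose $\alpha$ with $\frac1{2p'}<\alpha<\frac1{p'}$. Let $\mathbb T=\R/\mathbb Z$, and write $|x|$ for the distance from $x\in\mathbb T$ to $0$. On $V=L^1(\mathbb T^2)$ set
$$
U_1(t)v(x,y)=e^{-t}v(x-t,y),\qquad U_2(t)v(x,y)=e^{-t}v(x,y-t).
$$
Let $V_j$ be the space with norm $\|w_jv\|_{L^p(\mathbb T^2)}$, where
$$
w_0=|x|^\alpha|y|^\alpha,\qquad w_1=|y|^\alpha,\qquad w_2=|x|^\alpha,\qquad w_3=1 .
$$
These spaces embed in $V$ because $\alpha p'<1$. Let $E$ be the space of trigonometric polynomials. The integral $\int_0^\infty e^{-p's}|x-s|^{-\alpha p'}\d s$ is bounded in $x$. Hence H\"older's inequality gives
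$$
\Bigl|\int_0^\infty e^{-s}g(s,x-s,y)\d s\Bigr|^p\le M\int_0^\infty|x-s|^{\alpha p}|g(s,x-s,y)|^p\d s .
$$
Integrating over $\mathbb T^2$, with and without the weight $|y|^{\alpha p}$, gives the two bounds required in Lemma \ref{L-model}(i). The same holds for $U_2$. Taking $g(s)=e^{-s}v$ also verifies Assumption \ref{ASS-V}(ii). So Lemma \ref{L-model} applies, and $A,B\in\Q_p$.

Suppose that $\lambda-A-B$ is bounded below for some $\lambda\ge0$. By Lemma \ref{L-model}(iii), the operator
$$
\Lambda v(x,y)=\int_0^\infty e^{-(\lambda+2)s}v(x-s,y-s)\d s
$$
satisfies $\|\Lambda v\|_{L^p}\le M\|v\|_{V_0}$ on $E$. This extends to $V_0$, since $\Lambda$ is continuous on $V$. Take $v=\one_{(0,\varepsilon)^2}$. Then $\|v\|_{V_0}\le\varepsilon^{2\alpha+2/p}$. On the set $\{|x-y|<\varepsilon/2\}$, which has measure $\varepsilon$, we have $\Lambda v\ge c\varepsilon$. Thus $\varepsilon^{1+1/p}\le M\varepsilon^{2\alpha+2/p}$ for small $\varepsilon$. This contradicts $2\alpha>1/p'$.
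\end{proof}

\begin{remark}\label{R-bc}
Condition \eqref{product} does not imply any $L^r$ estimate. In the proof of {\rm (a)}, take $\gamma\le0$ and let $H_1$ be multiplication by $(-2^k+i2^{k^2})_{k\ge0}$. The same estimates give $A\in\Q_p$ and $B\in\AS_\beta$. For $0<\varepsilon<1$ we have $|\lambda+2^k-i2^{k^2}|\ge\lambda^{1-\varepsilon}2^{\varepsilon k^2}$, and therefore
$$
\|W(\lambda)\|\le\lambda^{-2}+\lambda^{-2+\varepsilon}\sum_k2^{2k-\varepsilon k^2}.
$$
So \eqref{product} holds for every $\kappa<1$. Now let $g_n(s)=\exp(-i2^{k^2}s)e_k$ on $I_k$ for $k<n$, and $g_n=0$ elsewhere. Then $\|\bar g_n(s)\|\le2$. If $C$ belonged to some $\Q_r$, Lemmas \ref{L-gen} and \ref{L-model}{\rm (iv)} would give $cn^{1/p}\le\|\Phi\bar g_n\|\le M$ for all $n$, which is impossible.
\end{remark}

\section{Applications}

We return to \eqref{pde}, in the setting of \cite[Section 4]{DMT}. Fix $p,q\in(1,\infty)$ and set
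$$
p^*=\frac{2q}{q+1},\qquad Y=W^{1-\frac1q,q}(\partial\Omega)\times L^q(\Omega),\qquad Y_0=\{0\}\times L^q(\Omega).
$$
We identify $Y_0$ with $L^q(\Omega)$. Define $B'(0,\psi)=(-\partial_\nu\psi,\Delta\psi)$ on $D(B')=\{0\}\times W^{2,q}(\Omega)$. In $X=Y_0\times L^p(0,\infty;Y)$ consider
\begin{align*}
A(0,\varphi)&=(-\varphi(0),-\varphi'),&D(A)&=\{0\}\times\{\varphi\in W^{1,p}(0,\infty;Y):\varphi(0)\in Y_0\},\\
B(y,\varphi)&=(B_0'y,B'\varphi(\cdot)),&D(B)&=D(B_0')\times L^p(0,\infty;D(B')).
\end{align*}
With $L=A+B$, problem \eqref{pde} becomes $v'=\overline Lv+F$, where $F=((0,g),(h,f))$.

We use the following facts from \cite[Lemmas 4.2--4.4 and the proof of Theorem 4.1]{DMT}. The resolvents of $A$ and $B$ commute, $A\in\Q_p$, and $B',B\in\AS_{1/p^*}$. Moreover
$$
X_A=\{0\}\times L^p(0,\infty;Y),\qquad X_B=Y_0\times L^p(0,\infty;Y_0),
$$
and $T_{A_0}$ is the right translation in age. Assumption \ref{ASS} holds for $A-1$ and $B-1$. The statements and formulas used below are not affected by this shift.

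\begin{theorem}\label{T-pde}
For all $p,q\in(1,\infty)$, the operator $L$ is closable and $\overline L$ is a weak Hille-Yosida operator with $X_{\overline L}=\{0\}\times L^p(0,\infty;Y_0)$. For $r\in[1,\infty)$,
$$
\overline L\in\Q_r\iff
\begin{cases}
r\ge p&\text{if }p\ge p^*,\\
r>p^*&\text{if }p<p^*.
\end{cases}
$$
For such $r$, problem \eqref{pde} has a unique mild solution $u\in C([0,\tau];L^p(0,\infty;L^q(\Omega)))$ for every $u_0\in L^p(0,\infty;L^q(\Omega))$ and $F\in L^r(0,\tau;X)$.
\end{theorem}

In \cite[Theorem 4.1]{DMT} the condition is $\frac1r<\frac1p+\frac1{p^*}-1$, which also excludes all $p\ge\frac{2q}{q-1}$.

The borderline cases require a lemma on the heat equation. Estimates like its first assertion are studied in control theory, see \cite{HK07,PS}. We include a proof.

\begin{lemma}\label{L-heat}
One has $B'\in\Q_{p^*}$. Moreover, for $y=(1,0)\in Y$,
$$
\limsup_{t\to0}t^{-1/p^*}\|S_{B'}(t)y\|>0 .
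$$
\end{lemma}

\begin{proof}
Let $m=q/(q-1)$, so that $2m$ is the conjugate exponent of $p^*$. For $\lambda>0$ and $\zeta\in W^{2,m}(\Omega)$ with $\partial_\nu\zeta=0$, Green's formula gives
\begin{equation}\label{green}
\int_\Omega\bigl[R(\lambda,B')(h,0)\bigr](\lambda-\Delta)\zeta=\int_{\partial\Omega}h\,\zeta .
\end{equation}
Let $e^{s\Delta}$ be the Neumann heat semigroup and $v\in C^\infty(\overline\Omega)$. By \eqref{TB} and \eqref{green},
$$
\int_\Omega\bigl[T_{B'}(s)(h,0)\bigr]v=\int_{\partial\Omega}h\,e^{s\Delta}v .
$$
For $C^1$ data we have $S_{B'}\diamond F=T_{B'}*F$, and $T_{B'}$ is uniformly bounded on $Y_0$. By duality, the first assertion therefore follows from
\begin{equation}\label{trace}
\int_0^t\|e^{s\Delta}v\|_{L^m(\partial\Omega)}^{2m}\d s\le M(1+t)\|v\|_{L^m(\Omega)}^{2m}.
\end{equation}
The semigroup is positive, so it suffices to prove \eqref{trace} for $v>0$ on $\overline\Omega$. Set $w=(e^{s\Delta}v)^{m/2}$. The energy identity and the trace inequality read
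$$
\frac{\rm d}{{\rm d}s}\|w\|_{L^2(\Omega)}^2=-\frac{4(m-1)}m\|\nabla w\|_{L^2(\Omega)}^2,\qquad\|w\|_{L^2(\partial\Omega)}^4\le M\|w\|_{L^2(\Omega)}^2\|w\|_{H^1(\Omega)}^2 .
$$
The first bounds $\sup_s\|w\|_{L^2}^2$ and $\int_0^\infty\|\nabla w\|_{L^2}^2\d s$ by $M\|v\|_{L^m}^m$. Integrating the second then gives \eqref{trace}.

For the lower bound, take $h=1$ and $\zeta=\chi(\sqrt\lambda\,{\rm dist}(\cdot,\partial\Omega))$ in \eqref{green}, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. For large $\lambda$ we have $\|(\lambda-\Delta)\zeta\|_{L^m}\le M\lambda^{1-\frac1{2m}}=M\lambda^{1/p^*}$. Hence $\|R(\lambda,B')y\|\ge c\lambda^{-1/p^*}$. Since $R(\lambda,B')y=\lambda\int_0^\infty e^{-\lambda t}S_{B'}(t)y\d t$, we cannot have $\|S_{B'}(t)y\|=o(t^{1/p^*})$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-pde}]

\noindent\textbf{Sufficiency.} Let $r$ be in the stated range. Then $r\ge p$, so $A\in\Q_r$. If $r>p^*$, then $B\in\Q_r$ because $B\in\AS_{1/p^*}$. The only other case is $r=p=p^*$. There $B\in\Q_r$ by Lemma \ref{L-heat} and Fubini's theorem, since $B$ acts pointwise in age. As $X=X_A+X_B$, Theorem \ref{T-non}(i) gives $\overline L\in\Q_r$ and identifies $X_{\overline L}$. The statement on mild solutions follows.

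\noindent\textbf{Necessity.} Let $\overline L\in\Q_r$. The function $(a,x)\mapsto e^{-\lambda a}$ defines an element of $D(L)$ of norm $c\lambda^{-1/p}$. Its image under $\lambda-L$ is $((0,1),0)$, which does not depend on $\lambda$. Since $\|R(\lambda,\overline L)\|=O(\lambda^{-1/r})$, we get $r\ge p$.

It remains to show that $\overline L\notin\Q_{p^*}$ when $p<p^*$. Suppose the contrary. By Lemma \ref{L-heat}, and because $S_{B'}(t)y\to0$ as $t\to0$, there are $1>t_0>t_1>\dots>0$ such that
$$
z_k:=t_k^{-1/p^*}\bigl(S_{B'}(t_k)-S_{B'}(t_{k+1})\bigr)y\quad\text{satisfies}\quad\|z_k\|\ge c .
$$
For $k<n$ and $s\in(t_{k+1},t_k)$ put
$$
F_n(s)=t_k^{-1/p^*}\bigl(0,\one_{(3k,3k+2)}\,y\bigr)\in X_A,
$$
and let $F_n=0$ elsewhere. Then $\|F_n\|_{L^{p^*}(0,1;X)}\le Mn^{1/p^*}$. By \eqref{Phi} and \eqref{PhiC},
$$
\bigl(S_{\overline L}\diamond F_n(1-\cdot)\bigr)(1)=\int_0^1T_B(s)T_{A_0}(s)F_n(s)\d s .
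$$
For each $k<n$, the second component of this vector equals $z_k$ at all ages $a\in(3k+1,3k+2)$. Its norm is therefore at least $cn^{1/p}$. We obtain $n^{1/p}\le Mn^{1/p^*}$ for all $n$, which contradicts $p<p^*$.
\end{proof}

\begin{remark}\label{R-corner}
To allow births concentrated on $\partial\Omega$, take $X=Y\times L^p(0,\infty;Y)$ and $D(A)=\{0\}\times W^{1,p}(0,\infty;Y)$, and let $B$ act as $B'$ on both components. As before, the resolvents commute, $A\in\Q_p$ and $B\in\AS_{1/p^*}$. If $(0,\varphi)\in D(A)\cap D(B)$, then $\varphi$ is continuous with values in $Y_0$. So $\Ran(\lambda-A-B)$ lies in $Y_0\times L^p(0,\infty;Y)$ and is never dense. Part {\rm (b)} of \cite[Theorem 2.12]{DMT} does not apply here, whereas Theorem \ref{T-end} applies whenever $\frac1p+\frac1{p^*}>1$.
\end{remark}

\end{document}
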